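# Supersymmetric Flux Vacua and the Weakest Coupling on K3 and Tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, up to duality, the integral three-form fluxes that preserve supersymmetry in Type IIB string theory on $K3\times T^2/Z_2$. They form four explicit families built from binary quadratic forms. Within the tadpole bound, the dilaton-axion and the torus modulus can be fixed at exactly 255 points, each of which occurs with a smooth $K3$. We also derive sharp lower bounds on the string coupling, with and without supersymmetry. These bounds hold for arbitrary flux on $T^6/Z_2$ as well.

## 1. Introduction

The orientifolds $K3\times T^2/Z_2$ and $T^6/Z_2$ are among the few flux compactifications [2] in which the vacuum equations can be written down for arbitrary flux [1,3]. For the first, Tripathy and Trivedi [1] showed that supersymmetry requires a quartic and a quintic in the dilaton-axion $\phi$ to share a quadratic factor. Together with some inequalities, this gives a test for any given flux. It does not say which integer fluxes pass, or where the resulting vacua lie. Finding the inequivalent solutions was left open in [1].

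Parts of this problem have since been solved. Moore [4] connected these vacua to attractive $K3$ surfaces and complex multiplication; see also [5,6] for the isotropic torus and [7] for orbifolds of $K3\times K3$. Aspinwall and Kallosh [8], and then [9,10], listed the vacua on $K3\times K3$ in which the part of the flux built from the holomorphic two-forms is integral by itself. As noted in [10], only the total flux needs to be integral. A general finiteness theorem for flux vacua was proved in [11], but it gives no list. Lower bounds on the string coupling $g_s$ were studied in truncated toroidal models in [12]. Evidence for laws $g_{s,\min}\sim N_{flux}^{-\alpha}$, with $\alpha=1,2$, on toroidal orbifolds was given in [13].

Here we treat arbitrary three-form flux. Write $N_{flux}=4L$, so that tadpole cancellation gives $L\le12$ on $K3\times T^2/Z_2$ and $L\le 8$ on $T^6/Z_2$. Let $\tau$ be the modulus of the $T^2$. Our results are the following.

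1. On $K3\times T^2/Z_2$, for every $L$, the duality classes of supersymmetric flux are in bijection with an explicit finite set.
2. For $L\le12$, the pair $(\tau,\phi)$ can be fixed supersymmetrically at exactly **255** points, up to modular transformations. Each occurs in an $\mathcal N=1$ vacuum with a smooth $K3$. The fluxes listed in [8–10] reach 20 of them.
3. On both orientifolds, a supersymmetric flux that fixes the dilaton obeys
$$\frac1{g_s}\le\frac{L}{2\sqrt3}.\tag{1.1}$$
Equality is attained for every $L$ divisible by 3. Within the tadpole bound, $\phi$ takes exactly 39 values on $K3\times T^2/Z_2$ and exactly 11 on $T^6/Z_2$.
4. If supersymmetry may be broken, any vacuum with a fixed dilaton obeys
$$\frac1{g_s}\le\max\Big(\frac L2,\frac{L^2}{16}\Big).\tag{1.2}$$
Equality is attained for every $L\ge8$ divisible by 4.

We begin in §2 with some background. The classification is derived in §3, and the vacua allowed by the tadpole are found in §4. Broken supersymmetry is the subject of §5, and the six-torus of §6. Two appendices contain the remaining arithmetic.

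One tool is borrowed. In §3.1 we view the flux as a linear map and study the eigenvalues of its square, as Braun, Hebecker, Lüdeling and Valandro did on $K3\times K3$ [14].

## 2. Background

### 2.1 Flux on $K3\times T^2/Z_2$

We keep the setting of [1]: tree-level supergravity, four D7-branes on each O7-plane, no world-volume flux, and even flux quanta. Let $\Lambda=H^2(K3,\mathbf Z)$, the even self-dual lattice of signature $(3,19)$. Then
$$\frac{F_3}{(2\pi)^2\alpha'}=2(\alpha_x\wedge dx+\alpha_y\wedge dy),\qquad \frac{H_3}{(2\pi)^2\alpha'}=2(\beta_x\wedge dx+\beta_y\wedge dy),\tag{2.1}$$
with $\alpha_i,\beta_i\in\Lambda$. Our flux vectors are thus half those of [1]. We assume the flux is non-zero. The tadpole condition is
$$2L+N_{D3}=24,\qquad L=\alpha_x\cdot\beta_y-\alpha_y\cdot\beta_x .\tag{2.2}$$

Set $n_i=\alpha_i-\phi\beta_i$, where $\operatorname{Im}\phi=1/g_s$. Up to a common factor, the components of $G_3=F_3-\phi H_3$ along the torus are
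$$G_{\bar z}=n_y-\tau n_x,\qquad G_z=\bar\tau n_x-n_y .$$

An Einstein metric on $K3$ is given, up to scale, by a space-like three-plane $\Sigma\subset\Lambda\otimes\mathbf R$, and every such plane occurs. The metric is smooth unless $\Sigma$ is orthogonal to a root, that is, a lattice vector of norm $-2$ [15].

By a vacuum we mean a zero of the no-scale potential. The conditions are [1,2]
$$G_{\bar z}\in\Sigma\otimes\mathbf C,\qquad G_z\perp\Sigma .\tag{2.3}$$
Supersymmetry requires in addition $G_{\bar z}\cdot G_{\bar z}=0$. If $G_{\bar z}\neq0$, it is then the holomorphic two-form $\Omega$ and the vacuum has $\mathcal N=1$ supersymmetry. If $G_{\bar z}=0$, the vacuum has $\mathcal N=2$.

We identify fluxes related by $O(\Lambda)\times SL(2,\mathbf Z)_\tau\times SL(2,\mathbf Z)_\phi$.

### 2.2 Some facts about quadratic forms

We write $[B_0,B_1,B_2]$ for the form $B_0v_1^2+B_1v_1v_2+B_2v_2^2$. A point $\phi$ of the upper half plane defines a real form of discriminant $-1$,
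$$\nu_\phi(v)=\frac{|v_1-\phi v_2|^2}{2\operatorname{Im}\phi}.$$

We call $\phi$ a CM point if it is quadratic over $\mathbf Q$. It is then the root of a unique primitive positive integer form $B$, whose discriminant we call $-D_\phi$. We have
$$B=\sqrt{D_\phi}\,\nu_\phi,\qquad \operatorname{Im}\phi=\frac{\sqrt{D_\phi}}{2B_0}.\tag{2.4}$$
Up to $SL(2,\mathbf Z)$, the number of points with $D_\phi=D$ is the class number ${\rm cl}(D)$.

We need two results of Nikulin [16].

- An even non-degenerate lattice of signature $(t_+,t_-)$, with $t_\pm\le2$, has a primitive embedding in $\Lambda$, unique up to $O(\Lambda)$. This is a case of his Theorem 1.14.4.
- An even lattice of rank $r$ embeds in $U^r$, where $U$ is the hyperbolic plane.

## 3. Supersymmetric Vacua

The argument has three steps. We first encode the flux in an integer $4\times4$ matrix, whose eigenvalues decide whether a vacuum exists. We next express the quartic of [1] through these eigenvalues, and find that supersymmetry makes it a perfect square. Finally, we use integrality to list all the matrices.

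### 3.1 The flux as a matrix

Let $\Gamma$ be the lattice of integer $2\times2$ matrices, with norm $(x,x)=-2\det x$. It is even and self-dual, of signature $(2,2)$. Define
$$g(x)=x_{11}\beta_x-x_{12}\alpha_x-x_{21}\beta_y+x_{22}\alpha_y,\qquad \omega(\tau,\phi)=\begin{pmatrix}\tau\phi&\tau\\ \phi&1\end{pmatrix}.\tag{3.1}$$
Then $G_{\bar z}=g\,\omega(\tau,\phi)$ and $G_z=-g\,\omega(\bar\tau,\phi)$.

The real and imaginary parts of $\omega(\tau,\phi)$ span a space-like plane $P$. Those of $\omega(\bar\tau,\phi)$ span the time-like plane $R=P^\perp$. Every space-like plane in $\Gamma\otimes\mathbf R$ arises from exactly one pair $(\tau,\phi)$.

Define a self-adjoint operator $K$ and a quadratic form $q$ on $\Gamma$ by
$$(x,Ky)=g(x)\cdot g(y),\qquad q(x)=\tfrac12\,g(x)\cdot g(x).$$
Since $\Gamma$ is self-dual and $\Lambda$ is even, $K$ is an integer matrix and $q$ has integer coefficients. From (3.1), $\operatorname{tr}K=2L$.

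A vacuum exists at $(\tau,\phi)$ if and only if
$$KP\subset P,\qquad \text{all eigenvalues of }K\text{ are}\ \ge0,\qquad \ker K=\ker g.\tag{3.2}$$

To see this, note that (2.3) says $g(P)\subset\Sigma$ and $g(R)\subset\Sigma^\perp$. Then $(R,KP)=0$, so $K$ preserves $P$ and $R$. Since $\Sigma$ is positive definite and $\Sigma^\perp$ negative definite, the other two conditions follow. Conversely, (3.2) makes $g(P)$ positive definite, $g(R)$ negative definite, and the two orthogonal. We can then extend $g(P)$ to a space-like three-plane inside $g(R)^\perp$.

Let $a_1,a_2$ be the eigenvalues of $K$ on $P$, and $b_1,b_2$ those on $R$, so that
$$a_1+a_2+b_1+b_2=2L .\tag{3.3}$$
The supersymmetry condition $(\omega,K\omega)=0$ is simply $a_1=a_2$. We then call the common value $a$. The vacuum has $\mathcal N=1$ if $a>0$.

**Flat directions.** If no $a_i$ equals any $b_j$, then $P$ is the only invariant space-like plane, and $\tau,\phi$ are fixed. If $a_i=b_j$, a boost in the plane of the two eigenvectors moves $P$ through a family of vacua. The planes in this family share a line. Two distinct planes with the same $\phi$, or with the same $\tau$, meet only in zero. So both $\phi$ and $\tau$ vary along the family.

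**Smoothness.** Suppose $a_1,a_2>0$. The third direction of $\Sigma$ is any space-like vector orthogonal to the flux vectors. A generic choice avoids every root outside their span. The $K3$ is therefore generically smooth exactly when $g(R)$ contains no root.

### 3.2 The quartic

For $v=(v_1,v_2)$ put $n_i=v_2\alpha_i-v_1\beta_i$. The quartic of [1], in homogeneous form, is
$$Q(v)=(n_x\cdot n_y)^2-(n_x\cdot n_x)(n_y\cdot n_y).\tag{3.4}$$
This is the discriminant of the binary form $u\mapsto q(uv^T)$. Since $\Lambda$ is even,
$$Q\equiv C^2 \pmod 4,\qquad C_1\equiv L\pmod 2,\tag{3.5}$$
where $C=n_x\cdot n_y=[C_0,C_1,C_2]$. The first congruence holds coefficient by coefficient.

To evaluate $Q$ in a vacuum, use $SL(2,\mathbf R)\times SL(2,\mathbf R)$ to set $\tau=\phi=i$. For unit vectors $u,v$ at angles $\theta,\psi$,
$$uv^T=\frac12\begin{pmatrix}\cos(\theta+\psi)&\sin(\theta+\psi)\\ \sin(\theta+\psi)&-\cos(\theta+\psi)\end{pmatrix}+\frac12\begin{pmatrix}\cos(\theta-\psi)&-\sin(\theta-\psi)\\ \sin(\theta-\psi)&\cos(\theta-\psi)\end{pmatrix}.$$
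The two terms lie in $P$ and $R$, and have norms $\pm\frac12$. Put $a_\pm=(a_1\pm a_2)/2$ and $b_\pm=(b_1\pm b_2)/2$. After shifting $\theta$ and $\psi$ to align the eigenvectors,
$$q(uv^T)=\tfrac14\big[a_+-b_++a_-\cos(2\theta+2\psi)-b_-\cos(2\theta-2\psi)\big].\tag{3.6}$$
The discriminant in $u$ is
$$-\tfrac14\big[(a_+-b_+)^2-a_-^2-b_-^2+2a_-b_-\cos4\psi\big].$$
Returning to a general point, we obtain
$$Q(v)=-\nu_\phi(v)^2\,(\rho+\sigma\cos4\vartheta),\qquad \vartheta=\arg(v_1-\phi v_2)+\text{const},\tag{3.7}$$
where
$$\rho+\sigma=(a_1-b_1)(a_2-b_2),\qquad \rho-\sigma=(a_1-b_2)(a_2-b_1).\tag{3.8}$$
In particular, the dilaton is fixed exactly when $\rho^2\neq\sigma^2$.

### 3.3 The value of the dilaton

With supersymmetry, $\sigma=0$ and $\rho=(a-b_1)(a-b_2)$. The dilaton is therefore fixed if and only if $Q\ne0$. In that case $\phi$ and $\bar\phi$ are double roots of the integer polynomial $Q$, so $\phi$ is a CM point and
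$$Q=-\kappa B^2,\qquad \rho=\kappa D_\phi .\tag{3.9}$$
The quintic of [1] is not needed to locate $\phi$. Exchanging $u$ and $v$ determines $\tau$ in the same way.

By Gauss's lemma, $\kappa$ is an integer. The primitive form $B$ takes an odd value, so (3.5) gives $-\kappa\equiv0,1\pmod4$. Hence
$$\kappa\ge3\quad\text{or}\quad\kappa\le-1 .$$
Reducing (3.5) modulo 2 gives $C\equiv\kappa B$. Since $B_1\equiv D_\phi$, it follows that
$$\rho\equiv L\pmod 2.\tag{3.10}$$

We now bound $\rho$ using (3.3).

- If $a\ge b_1,b_2$, then $\rho\le a^2\le L^2$.
- If $a\le b_1,b_2$, then $\rho\le b_1b_2\le L^2$.
- If $b_1<a<b_2$, then $-\rho\le a(2L-3a)\le L^2/3$.

Thus
$$-L^2/3\le\rho\le L^2 .\tag{3.11}$$
The upper limit requires $b_1=b_2$. The lower limit requires $a=L/3$ and one $b_j=0$.

For either sign of $\kappa$ we conclude that
$$D_\phi\le L^2/3,\qquad D_\tau\le L^2/3 .\tag{3.12}$$
With (2.4), this proves (1.1).

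### 3.4 The general solution

There are four possible patterns of eigenvalues.

**Family I: $b_1=b_2=b\ne a$.** Let $A$ and $B$ be the primitive forms of $\tau$ and $\phi$. From (3.6),
$$q(uv^T)=(a-b)\,\nu_\tau(u)\nu_\phi(v)=m\,A(u)B(v),$$
and $m$ is a non-zero integer by Gauss's lemma. This equation and the value of $L$ determine all the inner products:
$$\begin{aligned}
&\beta_x^2=2mA_0B_0,&&\alpha_x^2=2mA_0B_2,&&\alpha_x\cdot\beta_x=-mA_0B_1,\\
&\beta_y^2=2mA_2B_0,&&\alpha_y^2=2mA_2B_2,&&\alpha_y\cdot\beta_y=-mA_2B_1,\\
&\beta_x\cdot\beta_y=-mA_1B_0,&&\alpha_x\cdot\alpha_y=-mA_1B_2,\\
&\alpha_x\cdot\beta_y=\tfrac12(mA_1B_1+L),&&\alpha_y\cdot\beta_x=\tfrac12(mA_1B_1-L).
\end{aligned}\tag{3.13}$$
The eigenvalues are $a,b=\frac12\big(L\pm m\sqrt{D_\tau D_\phi}\big)$. Conversely, for any two CM points, (3.13) is integral and has non-negative eigenvalues exactly when $L>0$ and
$$m^2D_\tau D_\phi\le L^2,\qquad L\equiv mD_\tau D_\phi\pmod2 .\tag{3.14}$$

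**Family II: $a,b_1,b_2$ all distinct.** Here $a$ is the only double root of a monic integer polynomial, so it is an integer. The planes $P=\ker(K-a)$ and $R$ are therefore rational.

An element $r\in R\cap\Gamma$ obeys $(r,\omega)=0$, or
$$\tau=\frac{r_{12}\phi-r_{11}}{r_{22}\phi-r_{21}} .\tag{3.15}$$
So $\tau$ and $\phi$ lie in the same imaginary quadratic field. Conversely, $R$ is rational for any such pair.

Choose a basis $r_1,r_2$ of $R\cap\Gamma$. It defines a positive form
$$h(\xi)=\det(\xi_1r_1+\xi_2r_2),$$
of discriminant $-\Delta$. Because $\Gamma$ is self-dual, the map $x\mapsto\big((x,r_1),(x,r_2)\big)$ identifies $\Gamma/(P\cap\Gamma)$ with $\mathbf Z^2$. The integer form $q+a\det$ has radical $P$. Hence
$$q(x)=-a\det x-f\big((x,r_1),(x,r_2)\big)\tag{3.16}$$
for a unique integer binary form $f$, of discriminant $-\delta\neq0$.

Let $\hat f,\hat h$ be the symmetric matrices of $2f,2h$. Since $(r_i,r_j)=-\hat h_{ij}$, the operator $K-a$ acts on $R$ as $\hat f\hat h$. With $s=2f_0h_0+f_1h_1+2f_2h_2$, we find
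$$b_{1,2}=a+s\mp\sqrt{s^2-\delta\Delta},\qquad L=2a+s,\qquad\rho=\delta\Delta .\tag{3.17}$$
Conversely, any integer $a\ge0$ and any $f$ with $\delta\ne0$ and $0\le b_1<b_2$ give a member of this family.

**Family III: exactly one $b_j$ equals $a$.** Again $a$ is an integer, and now $q+a\det$ has rank one. So
$$q(x)=-a\det x-c\,(x,r)^2,\tag{3.18}$$
where $c\neq0$ is an integer and $r\in\Gamma$ is primitive with $\det r=n>0$. The remaining eigenvalue is $a+4cn$, and $L=2a+2cn$. The only conditions are $a\ge0$ and $a+4cn\ge0$. The vacua fill the curve (3.15), which is dual to $\tau=n\phi$.

**Family IV: $K=a$.** Here $q=-a\det$ and $L=2a$, with $a$ a positive integer. Both $\tau$ and $\phi$ are free.

### 3.5 Duality classes

It remains to pass from $q$ to the flux itself. By (3.2), $g$ is an embedding in $\Lambda$ of the even non-degenerate lattice
$$M_q=(\Gamma/\ker K,\ q).$$
The lattice vectors in the span of its image form an even overlattice $T\supset M_q$ of finite index. By Nikulin's theorem, every such $T$ occurs, and $T$ determines $g$ up to $O(\Lambda)$.

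We arrive at our first result.

> *The duality classes of supersymmetric flux correspond one to one to the pairs $(q,T)$, taken modulo $SL(2,\mathbf Z)\times SL(2,\mathbf Z)$, where $q$ belongs to one of the families I–IV and $T$ is an even overlattice of $M_q$. The moduli $\tau$ and $\phi$ are fixed precisely in families I and II.*

For given $L$ this list is finite and can be written out. In families I and II, (3.12) leaves finitely many pairs $(\tau,\phi)$. For each pair, $m$ is bounded by (3.14), while $a$ and the eigenvalues of $\hat f\hat h$ are bounded by (3.3), which bounds $f$. In family III we may take $r={\rm diag}(1,n)$, and $|cn|\le L/2$. Finally, each $T$ is a subgroup of the finite group $M_q^*/M_q$.

## 4. The Vacua Allowed by Tadpole Cancellation

We now impose $L\le12$ and find the points at which $(\tau,\phi)$ can be fixed. By (3.12), both discriminants are at most 48. The class numbers are:

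| ${\rm cl}(D)$ | $D$ |
|---|---|
| 1 | 3, 4, 7, 8, 11, 12, 16, 19, 27, 28, 43 |
| 2 | 15, 20, 24, 32, 35, 36, 40, 48 |
| 3 | 23, 31, 44 |
| 4 | 39 |
| 5 | 47 |

### 4.1 Family I

By (3.14), a pair of CM points occurs exactly when
$$D_\tau D_\phi\ \text{is even and}\le144,\quad\text{or odd and}\le121 .\tag{4.1}$$

Each such pair has a smooth $\mathcal N=1$ vacuum with $m=1$. If $D_\tau D_\phi$ is not a square, then $b$ is irrational, so $g(R)$ contains no non-zero lattice vector. If it is a square, we take $L=\sqrt{D_\tau D_\phi}$, and then $g(R)=0$.

At least one of the two discriminants is at most 12. For $D_\tau=3,4,7,8,11,12$, the numbers of allowed $\phi$ are $39,28,11,9,6,6$, which sum to 99. All 36 pairs with both discriminants at most 12 are allowed. So (4.1) has
$$2\cdot99-36=162$$
solutions.

### 4.2 Family II

The pairs that occur here are exactly those in a common imaginary quadratic field with
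$$\Delta\le48,\qquad \Delta\ne43,47,\qquad h\not\sim[3,0,4].\tag{4.2}$$

We first show that these conditions are necessary. Since $\delta\ge3$ or $\delta\le-1$, (3.11) gives $\Delta\le48$. For $\Delta>36$ it also forces $\delta=-1$ or $3$.

If $\Delta=43$ or $47$, then $\rho$ is odd. By (3.10), $L\le11$, and (3.11) fails for both values of $\delta$.

If $\Delta=48$, one of the limits in (3.11) is reached. The upper limit needs $b_1=b_2$, which is not in this family. So $\delta=-1$, $a=4$ and $s=4$. A form of discriminant 1 is $f=[0,1,0]$ in a suitable basis, and in that basis $h_1=s=4$ and $h_0h_2=16$. The forms $[1,4,16]$, $[2,4,8]$ and $[4,4,4]$ represent every class of discriminant $-48$ except $[3,0,4]$.

Appendix B shows that (4.2) is also sufficient. It gives a smooth $\mathcal N=1$ vacuum for every pair.

To count the pairs, write $D_\tau=d\,p_1^2$ and $D_\phi=d\,p_2^2$, where $-d$ is the discriminant of the field. Appendix A shows that
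$$\Delta=d\,{\rm lcm}(p_1,p_2)^2 .\tag{4.3}$$
It also shows that $h\sim[3,0,4]$ exactly when $\tau$ and $\phi$ are the two inequivalent points with $D=48$. The pairs that satisfy (4.2) but not (4.1) are then as follows, counting both orders.

| $d$ | $(D_\tau,D_\phi)$ | number |
|---|---|---|
| 3 | $(27,27)$, $(12,48)$, and $(48,48)$ with $\tau=\phi$ | $1+4+2$ |
| 4 | $(16,16)$, $(36,36)$ | $1+4$ |
| 7 | $(7,28)$, $(28,28)$ | $2+1$ |
| 8 | $(8,32)$, $(32,32)$ | $4+4$ |
| 11 | $(11,44)$, $(44,44)$ | $6+9$ |
| 15, 19, 20, 23, 24, 31, 35, 39, 40 | $(d,d)$ | $\sum{\rm cl}(d)^2=55$ |

These add up to 93.

### 4.3 Summary and examples

Altogether there are $162+93=255$ points. The dilaton can be any CM point with $D_\phi\le48$ and $D_\phi\neq43,47$, which gives 39 values.

The weakest coupling is at $\phi=2\sqrt3\,i$. More generally, for $L$ divisible by 3, take family I with $m=1$, $D_\tau=3$, $D_\phi=L^2/3$ and $B_0=1$. This flux saturates (1.1), and its vectors span a lattice of rank two.

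The fluxes built only from the holomorphic two-forms are those of family I with $b=0$. They require $D_\tau D_\phi$ to be a square, which holds for 20 of the solutions of (4.1). As a check, the Kummer surfaces of these 20 products of elliptic curves are exactly the eleven Kummer surfaces in the list (2.47) of [10].

In the other 142 solutions of (4.1), $\tau$ and $\phi$ lie in different quadratic fields. One of these is the example in §4.2 of [1]. It is (3.13) with
$$A=[2,0,1],\qquad B=[2,-2,1],\qquad m=1,\qquad L=8 .$$
A footnote in [8] attributes this example to the use of a non-integral basis. However, its inner products define an even lattice, so by §3.5 it is a properly quantised flux. It lies outside the class considered in [8] because its two pieces are not separately integral.

## 5. Broken Supersymmetry

We now allow $a_1\ne a_2$ and prove (1.2). Assume the dilaton is fixed, so that $\rho^2\ne\sigma^2$. Write
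$$y=\operatorname{Im}\phi,\qquad Q=c_0v_1^4+c_1v_1^3v_2+\cdots .$$
At $v=(1,0)$ we have $\nu_\phi=1/(2y)$ and $\partial\vartheta/\partial v_2=-y$.

Suppose first that $c_0\ne0$. By (3.3) and (3.8), $|\rho\pm\sigma|\le L^2$. Then (3.7) gives $1\le|c_0|\le L^2/(4y^2)$, and so $y\le L/2$.

Suppose next that $c_0=0$. Then $\rho+\sigma\cos4\vartheta$ vanishes at $v=(1,0)$, which requires $\sigma^2>\rho^2$. Differentiating (3.7) there gives
$$|c_1|=\frac{\sqrt{\sigma^2-\rho^2}}{y}.\tag{5.1}$$
By (3.5), $C_0$ is even, so $c_1$ is a multiple of 4. It is non-zero by (5.1). Therefore $y\le\frac14\sqrt{\sigma^2-\rho^2}$.

From (3.8), $\prod_{i,j}(a_i-b_j)=\rho^2-\sigma^2$ is negative. This means that the $a$'s and $b$'s alternate when put in increasing order. If $t_1,t_2,t_3$ are the successive gaps, then
$$\sigma^2-\rho^2=t_1t_2t_3(t_1+t_2+t_3),\qquad 3t_1+2t_2+t_3\le2L,$$
where the inequality follows from (3.3).

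Let $\gamma=(3-\sqrt5)/2$, which obeys $\gamma(1-\gamma)(2-\gamma)(3-\gamma)=1$. The four positive numbers
$$(3-\gamma)t_1,\qquad(2-\gamma)t_2,\qquad(1-\gamma)t_3,\qquad\gamma(t_1+t_2+t_3)$$
have product $\sigma^2-\rho^2$ and sum at most $2L$. The inequality of arithmetic and geometric means gives $\sigma^2-\rho^2\le(L/2)^4$. Hence $y\le L^2/16$, which completes the proof of (1.2).

**An example that saturates the bound.** In $U\oplus U\subset\Lambda$, let $e,e'$ be null vectors with $e\cdot e'=1$ spanning the first summand. Let $w$ be a vector of norm 2 in the second. For a positive integer $j$, take
$$\alpha_x=4j^2e-e'-2jw,\qquad\alpha_y=-2j^3e,\qquad\beta_x=e,\qquad\beta_y=-w .\tag{5.2}$$
Then $L=4j$ and
$$q=x_{21}^2+x_{11}x_{12}+4j\,x_{12}x_{21}-2j^3x_{12}x_{22}.$$
The characteristic polynomial of $K$ is $t\,[\,t(t-4j)^2-8j^3]$. Its roots are $0$, $2j$ and $(3\pm\sqrt5)j$.

These roots are distinct and non-negative, so the eigenvectors are mutually orthogonal and two of them span a space-like plane. Both $K$ and $g$ have rank 3. Thus (3.2) holds, and $\tau,\phi$ are fixed.

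The quartic is
$$Q(j^2t,1)=-4j^6\,(t-1)(t^2-3t+1),$$
with a fourth root at infinity. By (3.7), when $Q$ has four distinct real roots, $\phi$ is the point where the two geodesics joining alternate roots cross. This gives
$$\phi=j^2(1+i),\qquad 1/g_s=L^2/16 .\tag{5.3}$$

The time-like eigenvalues are $0$ and $2j$. The line $g(R)$ is spanned by the primitive vector $2j^2e-e'-jw$, of norm $-2j^2$. So the $K3$ is generically smooth for $j\ge2$. For $j=3$ the tadpole is cancelled without D3-branes, and $g_s=1/9$.

## 6. The $T^6/Z_2$ Orientifold

Let $F,H\in H^3(T^6,\mathbf Z)$ be half the flux quanta, and let $L=\int H\wedge F$. The tadpole condition is $2L+N_{D3}=16$ [3]. We place no restriction on the flux or on the flat metric.

### 6.1 Reduction to the previous case

In a vacuum, $G_3$ is imaginary self-dual. Such three-forms make up the symmetric square of the $\mathbf 4$ of $SU(4)$, and are the gravitino mass matrices of [17,18]. A complex symmetric matrix can be diagonalised by a unitary change of basis. In suitable orthonormal complex coordinates we therefore have
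$$G_3=m_0\,d\bar z^1d\bar z^2d\bar z^3+m_1\,d\bar z^1dz^2dz^3+m_2\,dz^1d\bar z^2dz^3+m_3\,dz^1dz^2d\bar z^3 .\tag{6.1}$$
A primitive $(2,1)$-form lies in the $\mathbf 6$ of $SU(3)$, so for it we can take $m_0=0$.

Every term in (6.1) has exactly one leg along the $z^3$ plane. Hence $F$ and $H$ have the form (2.1), with real flux vectors in $\wedge^2\mathbf R^4=\mathbf R^{3,3}$. The condition $m_0=0$ gives $G_{\bar z}\cdot G_{\bar z}=0$.

The derivations of (3.2), (3.3), (3.7), (3.8) and (3.11) used only real linear algebra, so they apply here. So does the argument that a fixed dilaton requires $\rho^2\ne\sigma^2$.

The splitting $\mathbf R^4\oplus\mathbf R^2$ need not be rational, so the integrality of $Q$ needs a separate argument. Three-forms in six dimensions have an $SL(6)$-invariant quartic [19,20]. Arrange the components of $\chi$ as $x_0=\chi_{123}$, $y_0=\chi_{456}$ and two $3\times3$ matrices $X,Y$, with $X_{ij}$ complementary to $Y_{ji}$. The invariant is
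$$\lambda(\chi)=(x_0y_0-\operatorname{tr}XY)^2+4x_0\det Y+4y_0\det X-4\operatorname{tr}({\rm adj}X\,{\rm adj}Y).\tag{6.2}$$

On forms $\chi=n_x\wedge dx+n_y\wedge dy$, it restricts to an $SL(4)\times SL(2)$ invariant. It is therefore a multiple of the Gram determinant of $n_x,n_y$. Evaluating on $e^{125}+e^{346}$ fixes the multiple, and we find
$$Q(v)=\lambda(v_2F-v_1H).\tag{6.3}$$

Now evaluate (6.2) in an integral basis. It shows that $Q$ has integer coefficients. The first bracket pairs each component with its complement, so its $v_1v_2$ coefficient equals $L$ modulo 2. Thus (3.5) holds as well.

The arguments of §3.3 and §5 now go through unchanged. This proves (1.1) and (1.2) on $T^6/Z_2$. A supersymmetric flux fixes the dilaton exactly when $Q\neq0$, and $\phi$ is then the double root of (6.3).

### 6.2 The allowed values of the dilaton

For $L\le8$, (3.12) gives $D_\phi\le20$. The value 19 is excluded. It would need $\rho=-19$ or $57$, hence $L\le7$ by (3.10), and this contradicts (3.11).

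All the other values occur. We write $T^6=T^4\times T^2$ and use the solutions of §3.4, which only requires $M_q$ to embed in $H^2(T^4,\mathbf Z)=U^3$. In family I we take $m=1$.

- For $D_\phi=3,4,7,8,12,16$, use family I with $D_\tau=3,4,7,8,3,4$ respectively and $L=\sqrt{D_\tau D_\phi}$. Then $M_q$ has rank two.
- For $D_\phi=15,20$, use family I with $D_\tau=4,3$ and $L=8$. Then $ab=1$, so $M_q$ is self-dual and equals $U^2$.
- For $D_\phi=11$, use family II with $\tau=\phi$, $h=[1,5,9]$, $f=[0,1,0]$ and $a=1$. Then $L=7$ and $b_1=0$, so $M_q$ has rank three.

The class numbers add up to 11. The weakest supersymmetric coupling is at $\phi=i\sqrt5$.

The fluxes that saturate (1.1) and (1.2) both lie in $U\oplus U$, so the two bounds are sharp on $T^6/Z_2$ too. For (5.2), the root pattern of $Q$ forces (5.3) in every vacuum on $T^6$, so the dilaton is fixed there as well. Taking $j=2$ gives $g_s=1/4$ at $L=8$.

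## 7. Discussion

We have classified the supersymmetric three-form fluxes on $K3\times T^2/Z_2$ and located all the points at which they fix $\tau$ and $\phi$. The smallest couplings that flux can fix within the tadpole bound are:

| | supersymmetric vacua | all vacua |
|---|---|---|
| $K3\times T^2/Z_2$ | $1/(2\sqrt3)$ | $1/9$ |
| $T^6/Z_2$ | $1/\sqrt5$ | $1/4$ |

The exponents in (1.1) and (1.2) are the two values of $\alpha$ reported in [13] for toroidal orbifolds. Here they are derived for unrestricted flux, with exact coefficients. The extremal fluxes can be chosen with one leg on each of three two-tori, so they are invariant under $Z_2\times Z_2$. We have not compared our coefficients with those of [13], since flux quantisation differs between orbifolds.

The number 255 counts points $(\tau,\phi)$, and a given point can carry several inequivalent fluxes. These are enumerated by §3.5, but we have not summed their multiplicities.

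Our statements hold at tree level, with even flux quanta and no D7-brane gauge flux. Including gauge flux enlarges $\Gamma$ to a lattice of signature $(2,18)$. It would be interesting to know how much weaker the coupling can then become.

## Appendix A. The Form $h$

The lemma below is part of the classical theory of products of CM elliptic curves [21]. We include the argument for completeness.

By (3.15), $R\cap\Gamma$ is the set of numbers $\mu=r_{22}\phi-r_{21}$ with
$$\mu(\mathbf Z+\mathbf Z\tau)\subset\mathbf Z+\mathbf Z\phi ,$$
and $h$ is the index of this inclusion. The two lattices are invertible ideals of the orders $O_1,O_2$ of conductors $p_1,p_2$. At each prime they are principal, so we may replace them by the orders themselves.

Locally one conductor divides the other.

- If $p_2\mid p_1$, then $\mu\in O_2$, and the index is $(p_1/p_2)\,N(\mu)$.
- If $p_1\mid p_2$, then $\mu=(p_2/p_1)\mu'$ with $\mu'\in O_1$, and the index is $(p_2/p_1)\,N(\mu')$.

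So $h$ is ${\rm lcm}(p_1,p_2)/\gcd(p_1,p_2)$ times a primitive form of discriminant $-d\gcd(p_1,p_2)^2$. This gives (4.3).

In particular, $h$ is primitive with $\Delta=48$ exactly when $D_\tau=D_\phi=48$. It is then equivalent to $[1,0,12]$ or $[3,0,4]$. It represents 1 exactly when $\tau$ and $\phi$ are equivalent.

## Appendix B. Smooth Vacua in Family II

Take $f=[0,1,0]$ and $T=M_q$, in a basis with $h_1\ge0$. From (3.17),
$$L=2a+h_1,\qquad b_1=a+h_1-\sqrt{h_1^2+\Delta}.$$
So there is an $\mathcal N=1$ vacuum whenever $a>0$ and $a(a+2h_1)\ge\Delta$.

The lattice vectors in $g(R)$ are the images of $R\cap\Gamma$. By (3.16), the image of $\xi_1r_1+\xi_2r_2$ has norm $-2k(\xi)$, where
$$k(\xi)=(a+2h_1)\,h(\xi)+\Delta\,\xi_1\xi_2 .$$
The $K3$ is generically smooth if $k$ does not represent 1.

The table covers every $GL(2,\mathbf Z)$ class of $h$ allowed by (4.2). In each row $L\le12$ and $a(a+2h_1)\ge\Delta$.

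| $\Delta$ | $h$ | $(a,h_1)$ | why $k\neq1$ |
|---|---|---|---|
| even, $\le32$ | any reduced form | $(6,0)$ or $(4,2)$ | $k$ is even |
| 36 | $[1,0,9]$, $[3,0,3]$ | $(6,0)$ | $k$ is even |
| 36 | $[5,8,5]$ | $(2,8)$ | $k$ is even |
| 40 | $[1,4,14]$, $[2,4,7]$ | $(4,4)$ | $k$ is even |
| 44 | $[1,4,15]$, $[3,4,5]$ | $(4,4)$ | $k$ is even |
| 44 | $[2,2,6]$ | $(5,2)$ | $k$ is even |
| 48 | $[1,4,16]$, $[2,4,8]$, $[4,4,4]$ | $(4,4)$ | $k$ is even |
| odd, $\le23$ | any reduced form | $(5,1)$ | $k\ge b_1h$ and $b_1>1$ |
| 27 | $[1,1,7]$ | $(5,1)$ | $k\sim[7,6,9]$ |
| 27 | $[3,3,3]$ | $(4,3)$ | 3 divides $k$ |
| 31 | $[1,1,8]$, $[2,1,4]$ | $(5,1)$ | $k\sim[5,4,7]$, $[4,2,8]$ |
| 35 | $[1,1,9]$, $[3,1,3]$ | $(5,1)$ | 7 divides $k$ |
| 39 | $[1,5,16]$, $[2,5,8]$, $[4,5,4]$ | $(3,5)$ | 13 divides $k$ |
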